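\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\inte}{int}

\title{Protocorks and Stein structures for both orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We call a compact 4-manifold doubly Stein if each of its two orientations is induced by a Stein structure. We show that every protocork is doubly Stein, and that every 2-handlebody contains a doubly Stein domain carrying exactly its homology. It follows that any exotic pair of closed simply connected 4-manifolds is obtained by regluing a doubly Stein integral homology ball by an involution of its boundary. This is a version of the Akbulut--Matveyev Stein cork theorem for both orientations at once, with acyclic manifolds in place of contractible ones. The main ingredient is an explicit doubly Stein homology ball in the 4-sphere.
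\end{abstract}

\section{Introduction}

Two homeomorphic closed simply connected 4-manifolds differ by a cork twist \cite{CFHS,Mat}, and by a theorem of Akbulut and Matveyev \cite{AM} the cork can be taken to be Stein. Their construction favours one orientation, and this asymmetry has consequences. The effect of a twist on Seiberg--Witten invariants is measured by the difference element of \cite{Lad22}, and Ladu's proof that the Akbulut cork is not universal \cite{Lad23} uses the vanishing of this element for one orientation. In this paper we use protocorks to construct twists which are Stein for both.

All manifolds are smooth and oriented, and $\overline W$ is $W$ with the orientation reversed. A compact 4-manifold $W$ is \emph{doubly Stein} if both $W$ and $\overline W$ admit the structure of a Stein domain. It is \emph{acyclic} if it has the integral homology of a point.

\paragraph{Main result.}
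Every cork twist is supported in a doubly Stein acyclic submanifold.

\begin{theorem}\label{thm:main}
Let $D_0,D_1$ be compact contractible 4-manifolds with the same boundary. There are acyclic, doubly Stein submanifolds $C_i\subset\inte D_i$, $i=0,1$, and a diffeomorphism
\[
D_0\setminus\inte C_0\longrightarrow D_1\setminus\inte C_1
\]
which is the identity on $\partial D_0=\partial D_1$.
\end{theorem}

The proof is in Section~\ref{sec:proofs}. For closed manifolds it gives the following.

\begin{corollary}\label{cor:closed}
Let $(X_0,X_1)$ be an exotic pair of closed simply connected 4-manifolds. There are an acyclic, doubly Stein submanifold $C\subset X_0$ and an involution $\tau$ of $\partial C$ such that:
\begin{enumerate}
\item regluing $C$ by $\tau$ turns $X_0$ into $X_1$;
\item each of $C$ and $\overline C$ embeds in a closed complex surface with $b^+>1$ in such a way that regluing by $\tau$ changes the Seiberg--Witten invariants.
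\end{enumerate}
\end{corollary}

\begin{proof}[Proof of item 1]
By \cite{Mat}, see also \cite{Kir}, $X_1$ is obtained from $X_0$ by replacing a contractible $D_0$ with a contractible $D_1$, where
\[
D_0\cup\overline D_1\cong D_1\cup\overline D_1\cong S^4 .
\]
Apply Theorem~\ref{thm:main} and follow Matveyev's boundary sum argument. Embed $C=C_0\natural C_1$ in $X_0\#(D_1\cup\overline D_1)\cong X_0$, and let $\tau$ exchange the two summands of $\partial C$. Regluing exchanges $C_0$ and $C_1$, so it produces $X_1\#(D_0\cup\overline D_1)\cong X_1$. A boundary sum of doubly Stein manifolds is doubly Stein.
\end{proof}

Item 2 is proved in Section~\ref{sec:proofs}. It implies that the difference element of $(C,\tau)$ is nonzero for both orientations.

\paragraph{Second result.}
The familiar doubly Stein manifolds, such as products of surfaces with boundary, have very special homology. The next theorem shows that being doubly Stein puts no more restrictions on homology, intersection form or the homology cobordism class of the boundary than being a 2-handlebody does. Here a 2-handlebody is a compact connected 4-manifold built from handles of index at most two.

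\begin{theorem}\label{thm:handlebody}
Every 2-handlebody $W$ contains a doubly Stein submanifold $W'\subset\inte W$ such that the inclusion induces an isomorphism on integral homology.
\end{theorem}

Every closed connected 3-manifold bounds a 2-handlebody $W$, and $W\setminus\inte W'$ is a homology cobordism by excision and duality. Hence every such 3-manifold is homology cobordant to one which is Stein fillable with both orientations, by the same smooth manifold.

\paragraph{An acyclic example.}
Both theorems rest on one construction.

\begin{theorem}\label{thm:H}
There is an acyclic, aspherical, doubly Stein 2-handlebody $H\subset S^4$ with nontrivial fundamental group.
\end{theorem}

The boundary of $H$ contains a knot which has Thurston--Bennequin number $+1$ for both orientations and bounds a disk in the complement of $H$. Summing the attaching circle of a 2-handle with this knot improves its framing for both orientations simultaneously.

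\paragraph{Earlier work.}
The strategy of correcting framings by a local modification inside the ambient manifold is due to Akbulut and Matveyev \cite{AM}. That a rectangular diagram in $S^3$ represents Legendrian links for two mirror contact structures, with complementary Thurston--Bennequin numbers, is known from \cite{MM,DP}. We extend this to diagrams with 1-handles on both axes. The presentation of $\pi_1(H)$ is modelled on Higman's group \cite{Hig} and on the relations produced by the Luttinger surgeries of \cite{FPS}.

\paragraph{What is not proved.}
Our manifolds are acyclic but not contractible, and we do not decide whether a contractible manifold other than the ball can be doubly Stein. We also do not settle the closed analogue, namely whether a simply connected 4-manifold with $b^\pm>1$ can have nonzero Seiberg--Witten invariants for both orientations (see \cite{Kot,Yas}). Proposition~\ref{prop:aspherical} explains why our diagrams do not reach the simply connected case.

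\paragraph{Organization.}
In Section~\ref{sec:protocorks} we prove that protocorks are doubly Stein. In Section~\ref{sec:rect} we introduce rectangular links and prove Theorem~\ref{thm:H}. Section~\ref{sec:proofs} contains the remaining proofs.

\section{Stein structures on protocorks}\label{sec:protocorks}

\paragraph{Outline.}
In Subsection~\ref{ss:background} we recall how Stein handles are attached and fix a model for 1-handles which serves both orientations. In Subsection~\ref{ss:protocorks} we apply this to protocorks.

\subsection{Background on Stein handles.}\label{ss:background}

Let $W$ be doubly Stein. The Stein structures on $W$ and $\overline W$ induce contact structures $\xi^+$ and $\xi^-$ on $\partial W$. We always compare framings using the boundary orientation of $W$, so that a right-handed twist adds $1$. If a knot has Legendrian representatives for $\xi^\pm$, we denote their contact framings by $f^\pm$.

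\paragraph{Handle attachment.}
By Eliashberg's theorem \cite{Eli}, see also \cite{Gom}, a Stein domain remains Stein after attaching 1-handles. The same holds for 2-handles attached along a Legendrian link with framings smaller than the contact framings. Legendrian knots away from the attaching regions stay Legendrian and keep their contact framings.

Applying this to $W$ and to $\overline W$ gives the following criterion. Suppose that a framed link in $\partial W$ has Legendrian representatives for $\xi^+$ and for $\xi^-$, and that the framing $f$ of every component satisfies
\begin{equation}\label{eq:criterion}
f^-<f<f^+ .
\end{equation}
Then attaching 2-handles along the link gives a doubly Stein manifold.

\paragraph{Connected sums.}
If the feet of a 1-handle lie on two oriented Legendrian knots, we can form their Legendrian connected sum through the handle. Its contact framing exceeds the sum of the two contact framings by one \cite{EH}. With our sign convention,
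\begin{equation}\label{eq:sum}
f^\pm(K_1\#K_2)=f^\pm(K_1)+f^\pm(K_2)\pm1 .
\end{equation}

\paragraph{A model for 1-handles.}
On the boundary, a 1-handle is a contact connected sum. Let $\alpha^\pm=dz\pm r^2d\varphi$ in cylindrical coordinates on $\R^3$. Put $N=|r^2+2iz|$ and $\psi=\arg(r^2+2iz)$. For $s\in[-1,1]$ define a diffeomorphism of $\R^3\setminus\{0\}$ by
\[
I_s(z,r,\varphi)=\Big(-\frac{z}{N^2},\ \frac rN,\ \varphi+s\psi\Big).
\]
From $d\psi=(2r^2dz-4zr\,dr)/N^2$ we get $I_{\pm1}^*\alpha^\pm=\alpha^\pm/N^2$. The dilations $(z,r,\varphi)\mapsto(\lambda^2z,\lambda r,\varphi)$ also preserve $\ker\alpha^\pm$.

Thus the contact connected sum for $\alpha^\pm$ is obtained by gluing two punctured charts by $I_{\pm1}$ followed by a dilation. It can be performed at an arbitrarily small radius. All the maps $I_s$ agree on the plane $z=0$, where they preserve $\varphi$. We use the isotopy $I_s$ to identify both connected sums with the one defined by $I_0$, in which two small spheres are glued by the reflection $z\mapsto-z$.

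\subsection{Protocorks are doubly Stein.}\label{ss:protocorks}

We recall the definition from \cite{Lad22}. Plumb together spheres $A_1,\dots,A_n$ and $B_1,\dots,B_n$ with trivial normal bundles. The $A_i$ are pairwise disjoint, the $B_j$ are pairwise disjoint, and $A_i\cdot B_j=\delta_{ij}$. Surgery on the $B_j$ gives the \emph{protocork} $P_0$. Surgery on the $A_i$ gives its \emph{reflection} $P_1$, which is again a protocork and has the same boundary $Y$.

\begin{proposition}\label{prop:protocork}
Every protocork $P_0$ is doubly Stein. Suppose that the identity of $Y$ does not extend to a diffeomorphism $P_0\to P_1$. Then each of the two Stein structures can be chosen so that some Legendrian knot $\gamma\subset Y$ bounds a disk in $P_1$ which induces the contact framing.
\end{proposition}

\begin{proof}
We allow disconnected plumbings. Surgery replaces the neighbourhood of $B_j$ by $V_j=S^1\times B^3$. Suppose that $A_i$ has $k_i$ intersection points with the $B$-spheres, and let $F_i$ be $A_i$ with a disk removed around each of them. Then $P_0$ is obtained from the $V_j$ by attaching the products $F_i\times D^2$ along circles $S^1\times\{p\}\subset\partial V_j$ with their product framings.

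The standard contact structure on $S^1\times S^2$ is the kernel of $u\,dt+(1-u^2)\,d\varphi$, where $t\in S^1$ and $(u,\varphi)$ are height and longitude on $S^2$. Move all the points $p$ to the equator. The attaching circles are then Legendrian, and their contact framing is the product framing. The reflection $u\mapsto-u$ shows that the same holds for $\overline V_j$.

Assume first that $k_i\geq2$ for all $i$. Attaching $F_i\times D^2$ amounts to attaching $k_i-1$ one-handles and then one 2-handle. The 2-handle goes along the connected sum of the $k_i$ circles, and its framing $f$ is the sum of their framings. By \eqref{eq:sum}, $f^\pm=f\pm(k_i-1)$, so \eqref{eq:criterion} holds. For $\gamma$ take a further circle $S^1\times\{p\}\subset\partial V_j$ with $p$ on the equator. In $P_1$ it bounds a normal disk of $B_j$, and this disk induces the product framing.

Now suppose that $k_i=1$ for some $i$. Then $V_i\cup(F_i\times D^2)$ is a ball, and the other attaching circles in its boundary form a $0$-framed unlink. Attaching a boundary component of some $F_l$ along one of these unknots has the same effect as capping off that component of $F_l$ and adding a 1-handle. Hence $P_0$ is obtained by attaching 1-handles to $B^4\sqcup P_0'$, where $P_0'$ is the protocork defined by the spheres other than $A_i$ and $B_i$. We repeat this reduction. If some spheres remain at the end, the previous paragraph provides the Stein structures and $\gamma$.

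If no sphere remains, $P_0$ is a 1-handlebody, hence doubly Stein. In this case consider the relative cobordism from $P_0$ to $P_1$ whose 2-handles have belt spheres $B_j$ and whose 3-handles have attaching spheres $A_i$. Each reduction cancels a pair of handles without changing the intersections among the other spheres. So the cobordism is a product and the identity of $Y$ extends.
\end{proof}

\section{Rectangular links}\label{sec:rect}

\paragraph{Outline.}
We define a class of links in the boundary of a 1-handlebody which are Legendrian for both orientations, and we compute $f^+-f^-$ for them (Lemma~\ref{lem:framing}). In Subsection~\ref{ss:H} we use such a link to construct $H$. In Subsection~\ref{ss:aspherical} we prove that $H$ is aspherical.

\subsection{The two Legendrian realizations.}

Write the points of $S^3$ as $(\cos\rho\,e^{i\theta},\sin\rho\,e^{i\varphi})$ with $\rho\in[0,\pi/2]$. The circles $O_1=\{\rho=0\}$ and $O_2=\{\rho=\pi/2\}$ are parametrized by $\theta$ and $\varphi$ respectively. The standard contact structures for the two orientations are
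\[
\xi^\pm=\ker(\cos^2\!\rho\,d\theta\pm\sin^2\!\rho\,d\varphi).
\]
A \emph{segment} is an arc from $O_1$ to $O_2$ on which $\theta$ and $\varphi$ are constant. Segments correspond to points of the torus $O_1\times O_2$, and they are Legendrian for both structures.

Near a point $\theta_0\in O_1$, the coordinates $z=\theta-\theta_0$, $r=\tan\rho$ and $\varphi$ identify $\xi^\pm$ with $\ker\alpha^\pm$. The segments ending at $\theta_0$ become rays in the plane $z=0$, and we call $\varphi$ their \emph{direction}. The same holds along $O_2$ with $\theta$ and $\varphi$ exchanged.

\begin{definition}
A \emph{rectangular diagram} consists of the following data.
\begin{enumerate}
\item Finitely many disjoint pairs of points, called \emph{feet}. Each pair lies on $O_1$ or on $O_2$.
\item A finite set of segments. Every endpoint which is not a foot must belong to exactly two segments, and is called a \emph{corner}.
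\item For each pair of feet, a collection of paths in the circle of directions, pairwise distinct at each time. These paths join the directions of the segments at the first foot bijectively to those at the second.
\end{enumerate}
\end{definition}

Attach a 1-handle to $B^4$ at each pair of feet, as in Subsection~\ref{ss:background}. The two planes $z=0$ join into an annulus running over the handle. Connect the segments by disjoint arcs in this annulus, following the paths of item 3. We call the resulting link a \emph{rectangular link}.

For a component $K$, let $h(K)$ be the number of its segments with both ends at feet, and $d(K)$ the number with both ends at corners.

\begin{lemma}\label{lem:framing}
A rectangular link has Legendrian representatives for both orientations of the 1-handlebody such that, for every component,
\[
f^+(K)-f^-(K)=\tfrac12\big(h(K)-d(K)\big).
\]
\end{lemma}

\begin{proof}
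We work near $O_1$; the circle $O_2$ is treated in the same way.

At a corner, round the projection to the $(r,\varphi)$-plane to an embedded arc without changing $\int r^2d\varphi$, and take its Legendrian lift. The lifts for $\alpha^+$ and $\alpha^-$ are isotopic by a vertical isotopy. The field $\partial_\theta=\partial_z$ is transverse to both contact structures.

At a foot put $t=\log r$, and consider a strand $z=0$, $\varphi=g(t)$, where $g$ is constant near the ends. Replace it by
\[
z=\mp\tfrac12r^2g'(t),\qquad \varphi=g(t)+\tfrac12g'(t).
\]
This curve is Legendrian for $\alpha^\pm$ and has the same ends. The handle can be glued at an arbitrarily small radius, so $t$ ranges over an arbitrarily long interval and we can make $g'$ as small as we wish. The new strands are then disjoint, and linear interpolation is an isotopy to the old ones which is never tangent to $\partial_\varphi$. The field $\partial_\varphi$ is transverse to both contact structures along the whole passage over the handle.

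We have therefore found line fields which represent both contact framings near the ends of the segments:
\begin{equation}\label{eq:fields}
\begin{array}{c|cc}
 & \text{corner} & \text{foot}\\ \hline
O_1 & \partial_\theta & \partial_\varphi\\
O_2 & \partial_\varphi & \partial_\theta
\end{array}
\end{equation}
In the interior of a segment, $\xi^+$ meets the $(\theta,\varphi)$-plane in a line of negative slope, and $\xi^-$ meets it in a line of positive slope.

If a segment joins a corner to a foot, the fields at its two ends agree. The same field then represents both framings along the segment.

On any other segment the field has to turn from one coordinate axis to the other. It turns through positive slopes for $f^+$ and through negative slopes for $f^-$, so the two framings differ by a half twist. Let $\varepsilon/2$, with $\varepsilon=\pm1$, be the contribution to $f^+-f^-$ of a segment joining two corners. It is the same for all such segments and does not depend on the direction of travel. On a segment joining two feet the fields occur in the opposite order, so the contribution is $-\varepsilon/2$.

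To find $\varepsilon$, consider the unknot in $S^3$ made of four segments and four corners. The Bennequin inequality gives $f^+\leq-1$ and $f^-\geq1$. Hence $2\varepsilon\leq-2$, and $\varepsilon=-1$.
\end{proof}

\subsection{The manifold $H$.}\label{ss:H}

Rescale $\theta$ and $\varphi$ so that they take values in $\R/20\Z$. For $i\in\Z/5$ place a pair of feet at $\{4i,4i+1\}$ on each circle. Call the corresponding 1-handles $a_i$ on $O_1$ and $b_i$ on $O_2$.

Let $\Pi$ be the convex hexagon with consecutive vertices
\[
(0,0),\ (1,0),\ (5,1),\ (4,2),\ (1,2),\ (0,1).
\]
Let $\Pi^t$ be its image under exchanging the coordinates, and let $\square$ be the unit square with vertices in $\{0,1\}^2$. In $O_1\times O_2$ consider the eleven polygons
\[
R_i=(4i,4i)+\Pi,\qquad S_i=(4i+12,4i)+\Pi^t,\qquad Q=(16,0)+\square .
\]
They are pairwise disjoint. To see this, divide the torus into cells $[4k,4k+4)\times[4l,4l+4)$. The $R_i$ lie in distinct rows and in cells with $k-l\in\{0,1\}$. The $S_i$ lie in distinct columns and in cells with $k-l\in\{2,3\}$. The square $Q$ lies in a cell with $k-l=4$.

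The polygons define a rectangular diagram, whose segments are their vertices. The six sides of $R_i$, in the order above, have the following meaning:
\begin{enumerate}
\item a passage over $a_i$;
\item a passage over $b_i$;
\item a backward passage over $a_{i+1}$;
\item a corner at $4i+2\in O_2$;
\item a backward passage over $a_i$;
\item a backward passage over $b_i$.
\end{enumerate}
Along each passage, the remaining coordinate of the side gives the path of directions. The sides of $S_i$ are read in the same way with the two circles exchanged, and the four sides of $Q$ are passages. The paths belonging to one handle are pairwise distinct at each time because the sides are disjoint.

We denote the components of the link again by $R_i,S_i,Q$. They represent the words
\begin{equation}\label{eq:words}
a_ib_ia_{i+1}^{-1}a_i^{-1}b_i^{-1},\qquad
b_ia_{i+3}b_{i+1}^{-1}b_i^{-1}a_{i+3}^{-1},\qquad
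a_4b_0a_4^{-1}b_0^{-1}.
\end{equation}
Every component has $h=4$ and $d=0$. By Lemma~\ref{lem:framing} it therefore has a framing $f$ with
\begin{equation}\label{eq:middle}
f^\pm=f\pm1 .
\end{equation}

Let $H$ be the 1-handlebody with 2-handles attached along the $R_i$ and $S_i$ with these framings. Let $\widehat H$ be $H$ with one more 2-handle, attached along $Q$ with the framing $f$.

\begin{proposition}\label{prop:H}
The manifold $H$ is acyclic and doubly Stein. The knot $Q\subset\partial H$ has Legendrian representatives satisfying \eqref{eq:middle}, and $\widehat H$ embeds in $S^4$.
\end{proposition}

\begin{proof}
By \eqref{eq:words}, $R_i$ is homologous to $-a_{i+1}$ and $S_i$ to $-b_{i+1}$. Hence $H$ is acyclic. It is doubly Stein by \eqref{eq:criterion} and \eqref{eq:middle}, and the Legendrian representatives of $Q$ survive in its boundary.

To embed $\widehat H$ we pass to dotted circle notation \cite[Section 5.4]{GS}, bringing the two feet of each handle together along the interval $[4i,4i+1]$. We claim that erasing the dotted circles leaves a $0$-framed unlink. Granting this, $\widehat H$ is the complement of neighbourhoods of disks in $\natural^{11}(S^2\times D^2)$, and the latter embeds in $S^4$.

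After erasing the dotted circles, each passage becomes an arc running close to $O_1$ or $O_2$. Push each corner off its circle in the direction of the corresponding side of the polygon. The link now lies in
\[
S^3\setminus(O_1\cup O_2)=O_1\times O_2\times(0,\pi/2).
\]
Each component lies in the vertical cylinder over the boundary of its polygon, and is isotopic in that cylinder to a horizontal copy. The polygons bound disjoint disks, so the link is an unlink. The $0$-framing is given by the outward normal of each polygon.

Along the six sides of $R_i$, the fields
\[
-\partial_\varphi,\ \ \partial_\theta,\ \ \partial_\varphi,\ \ \partial_\varphi,\ \ \partial_\varphi,\ \ -\partial_\theta
\]
point outwards, and they span the lines prescribed by \eqref{eq:fields}. At the four vertices where the field changes, the $0$-framing makes a counterclockwise quarter turn. Two of these turns pass through positive slopes and two through negative slopes. So the $0$-framing agrees with $f^+$ on two of the four segments joining feet, and with $f^-$ on the other two. Each of these segments contributes $1/2$ to $f^+-f^-$. Hence the $0$-framing is $f^+-1=f$. The same argument applies to $S_i$ and to $Q$.
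\end{proof}

\subsection{Asphericity.}\label{ss:aspherical}

We use Gersten's weight test \cite{Ger}. Suppose that the corners of the 2-cells of a 2-complex carry weights with two properties. Every reduced cycle in the link of a vertex has weight at least $2$, and the corners of every $p$-sided 2-cell have total weight at most $p-2$. Then the complex is diagrammatically reducible, and in particular aspherical. Moreover, every finite subcomplex of the universal cover of a diagrammatically reducible complex collapses to a graph \cite{CT}.

\begin{proposition}\label{prop:aspherical}
Let $W$ be obtained by attaching 2-handles along a rectangular link, with framings satisfying \eqref{eq:criterion} for the representatives of Lemma~\ref{lem:framing}. Then $W$ is aspherical. If $W$ is simply connected, its spine is collapsible.
\end{proposition}

\begin{proof}
The spine of $W$ has one vertex, whose link is the union of the feet and the segments. Give each segment weight $1/2$. The segments form a bipartite graph without multiple edges, so every reduced cycle has weight at least $2$.

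Suppose that a component has $s$ segments and passes $p$ times over 1-handles. Counting the ends of segments at feet gives $2p=s+h-d$. By \eqref{eq:criterion} and Lemma~\ref{lem:framing} we have $h-d\geq4$. So the total weight $s/2$ of the corresponding 2-cell is at most $p-2$, and the weight test applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
By Propositions~\ref{prop:H} and~\ref{prop:aspherical}, it remains to show that $\pi_1(H)\neq1$. Every generator occurs five times in the words of the $R_i$ and $S_i$. Hence the spine of $H$ has no free edge and is not collapsible.
\end{proof}

\section{Doubly Stein supports of cork twists}\label{sec:proofs}

\paragraph{Outline.}
We first use $H$ to correct the framings of an arbitrary cobordism (Proposition~\ref{prop:relative}), which gives Theorem~\ref{thm:handlebody}. We then complete a supporting protocork to an acyclic manifold and correct the handles that were added.

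\begin{proposition}\label{prop:relative}
Let $V_0,V_1$ be doubly Stein manifolds with the same connected boundary $Y$. Let $T$ be obtained from $Y\times[0,1]$ by attaching 1-handles and 2-handles to $Y\times\{1\}$. There is a subcobordism $T'\subset T$ starting at $Y$ such that $H_*(T')\to H_*(T)$ is an isomorphism and both $V_0\cup T'$ and $V_1\cup T'$ are doubly Stein.
\end{proposition}

\begin{proof}
The four Stein structures on $V_0,\overline V_0,V_1,\overline V_1$ extend over the 1-handles of $T$. For each of them, choose a Legendrian representative of the attaching link of the 2-handles.

Let $K$ be a component of this link. Take the boundary sum with a new copy of $H$ and replace $K$ by $K\#Q$, framed by the sum of the two framings. By \eqref{eq:sum} and \eqref{eq:middle}, this increases both $f^+-f$ and $f-f^-$ by $2$, for $V_0$ as well as for $V_1$. The other components are unaffected. After finitely many steps, say $m$, every component satisfies \eqref{eq:criterion} for both $V_0$ and $V_1$. Let $T'$ be the resulting cobordism. Then $V_0\cup T'$ and $V_1\cup T'$ are doubly Stein.

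To embed $T'$ in $T$, let $T^\natural$ be the boundary sum of $T$ with $m$ copies of $\widehat H$. Slide the 2-handles of $T$ over the handles attached along the copies of $Q$. This exhibits $T^\natural$ as $T'$ with $m$ further 2-handles, attached along the copies of $Q$. By Proposition~\ref{prop:H}, each $\widehat H$ embeds in a small ball in a collar added to the outgoing boundary of $T$. We obtain embeddings
\[
T'\subset T^\natural\subset T\cup\text{collar}\cong T .
\]

Let $G\subset H_2(T^\natural)$ be the subgroup $\Z^m$ carried by the copies of $\widehat H$. Since $H$ is acyclic,
\[
H_*(T^\natural)=H_*(T)\oplus G=H_*(T')\oplus G .
\]
The second embedding kills $G$ and is an isomorphism on $H_*(T)$. Hence it is an isomorphism on $H_*(T')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:handlebody}]
We may assume that $W$ has one 0-handle. Apply Proposition~\ref{prop:relative} with $V_0=V_1=B^4$ and $T=W\setminus\inte B^4$.
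\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Freedman's theorem \cite{Fre}, the identity of $\partial D_0$ extends to a homeomorphism $D_0\to D_1$. By \cite[Proposition 2.16]{Lad22} and its proof, the twist is then supported by a protocork with connected plumbing graph. This means that
\[
D_0=P_0\cup_YM,\qquad D_1=P_1\cup_YM
\]
for one connected manifold $M$. We also use from \cite[Section 2.4]{Lad22} that $H_2(P_i)=H_3(P_i)=0$, that $H_1(P_i)$ is free, and that $H_1(Y)\to H_1(P_i)$ is an isomorphism.

Choose a handle decomposition of $M$ relative to $Y$ without 0-handles. Let $T_1$ be the collar of $Y$ together with all the 1-handles. The group
\[
H_1(P_0\cup T_1)\cong H_1(T_1)\cong H_1(P_1\cup T_1)
\]
is free. It is generated by the attaching circles of the 2-handles, because $H_1(D_0)=0$. After handle slides, some of these circles form a basis. Let $T\subset M$ be the union of $T_1$ and the corresponding 2-handles. Then $P_0\cup T$ and $P_1\cup T$ are acyclic.

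By Proposition~\ref{prop:protocork}, $P_0$ and $P_1$ are doubly Stein. Apply Proposition~\ref{prop:relative} with $V_i=P_i$, and set $C_i=P_i\cup T'$. These manifolds are acyclic and doubly Stein, and both have complement $M\setminus T'$.
\end{proof}

\begin{proof}[Proof of item 2 of Corollary~\ref{cor:closed}]
The argument is the usual one for Stein corks. Since $X_0$ and $X_1$ are not diffeomorphic, the identity of $Y$ does not extend to a diffeomorphism $P_0\to P_1$. Fix either orientation of $C$, and let $\gamma$ be the Legendrian knot given by Proposition~\ref{prop:protocork} for this orientation. All later Stein handles can be attached away from $\gamma$. So $\gamma$ remains Legendrian in $\partial C$, and after regluing by $\tau$ it bounds a disk inducing its contact framing.

Attach a Stein 2-handle along $\gamma$ with framing one less than the contact framing, in the chosen orientation. Then take the boundary sum with any Stein domain having $b^+>1$. By Lisca and Mati\'c \cite{LM}, the result embeds in a minimal complex surface $Z$ of general type. The basic classes of $Z$ are $\pm K_Z$, and $K_Z^2>0$ \cite{Mor}.

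Let $Z'$ be obtained from $Z$ by regluing $C$. Since $C$ is acyclic, the cohomology rings of $Z$ and $Z'$ are identified. In $Z'$, the disk bounded by $\gamma$ and the core of the new handle form a sphere of square $-1$. If $Z'$ has a basic class, the blow-up formula therefore gives two basic classes whose difference has square $-4$. No two basic classes of $Z$ have this property, so the invariants of $Z$ and $Z'$ differ.
\end{proof}

\end{document}
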